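\documentclass[a4paper, 11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{hyperref}
\setlist{itemsep=0pt}

\DeclareMathOperator{\Vol}{Volume}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Short Proofs for Approximating Klee's Measure Problem and\\
for the Union Volume Estimation Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How hard is it to approximate the volume of a union of $n$ objects within a factor $1+\eps$? Bringmann, Larsen, Nusser, Rotenberg and Wang [SoCG '25] gave two answers. General objects require $\Omega(n/\eps^2)$ volume, sampling and containment queries, whereas axis-aligned boxes in $\R^d$ can be handled in time $O((n+\eps^{-2})\log^{2d+1}n)$. We give a self-contained proof of each theorem in about one page.

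First, we obtain the lower bound directly from the problem of telling two biased coins apart. No communication complexity and no encoding argument is needed, and the optimal dependence on the failure probability comes for free.

Second, we obtain the algorithm by cutting the boxes into canonical pieces and deleting duplicates. Every point is then covered only $O(\log^d n)$ times, so plain Monte Carlo sampling suffices. Combined with the algorithm of Karp, Luby and Madras, the same idea lowers the exponent of the logarithm from $2d+1$ to $d$.
\end{abstract}

\section{Introduction}

The input to \emph{union volume estimation} consists of objects $O_1,\dots,O_n\subset\R^d$, and the task is to approximate $V:=\Vol(O_1\cup\dots\cup O_n)$. In the model of Karp and Luby~\cite{KL85}, an algorithm may request the volume of an object, request a uniformly random point of an object, or test whether an object contains a point of the algorithm's choice. Only these queries are counted. Karp, Luby and Madras~\cite{KLM89} showed that $O(n\log(1/\delta)/\eps^2)$ queries suffice to find a $(1+\eps)$-approximation, that is, a number in $[(1-\eps)V,(1+\eps)V]$, with probability $1-\delta$.

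When the objects are axis-aligned boxes given by their coordinates, the task is called \emph{Klee's measure problem}~\cite{Klee77}. For constant $d\ge3$ it can be solved exactly in time $O(n^{d/2})$~\cite{Chan13}, and the general method approximates it in time $O(n/\eps^2)$~\cite{BF10}.

Bringmann, Larsen, Nusser, Rotenberg and Wang~\cite{BLNRW25} proved that $n/\eps^2$ is the true query complexity for general objects, and that for boxes the product can be replaced by a sum, up to logarithmic factors. The purpose of this paper is to prove both results more simply.

\subsection{Our contribution}

Throughout, $n\ge2$ and $0<\eps\le1/2$, and $[n]$ stands for $\{1,\dots,n\}$.

\subsubsection*{Lower bound for union volume estimation}

\begin{theorem}\label{thm:lower}
An algorithm that $(1+\eps)$-approximates the union volume of $n$ objects with probability at least $2/3$ needs $\Omega(n/\eps^2)$ queries in the worst case, even if the objects are simple axis-aligned polygons of equal area in $\R^2$. For $\eps\le1/32$ and $0<\delta\le1/3$, success probability $1-\delta$ requires $\Omega(n\log(1/\delta)/\eps^2)$ queries.
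\end{theorem}

The first sentence is the theorem of~\cite{BLNRW25}. As there, containment queries may use arbitrary points and computation is free. The second sentence is an addition, and it shows that~\cite{KLM89} is optimal in all three parameters.

The original proof reduces from Gap-Hamming and invokes the communication lower bound of Chakrabarti and Regev~\cite{CR11}. It hides each input bit behind a random permutation, analyzes a guessing game by an encoding argument, and then combines the games for all bits. Our proof hides nothing and uses only the inequalities of Chebyshev and Cauchy--Schwarz.

\subsubsection*{Upper bound for Klee's measure problem}

Here $d$ is a constant, and we work on a real RAM that can draw uniform numbers from $[0,1]$.

\begin{theorem}\label{thm:upper}
Klee's measure problem can be $(1+\eps)$-approximated with probability at least $0.9$ in worst-case time $O(n\log^{d+1}n+\eps^{-2}\log^{2d+1}n)$.
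\end{theorem}

This implies the bound $O((n+\eps^{-2})\log^{2d+1}n)$ of~\cite{BLNRW25}. Their algorithm groups the boxes by shape, bounds the overlap of dissimilar shapes, computes a preliminary estimate of $V$, and simulates a Poisson process using grids and two range searching structures. Ours sorts one list and then averages independent samples. In Section~\ref{sec:faster}, which neither theorem depends on, we improve the time to $O((n+\eps^{-2})\log^d n)$.

\subsection{Related work}

The closest work is~\cite{BLNRW25}, and we keep two of its ideas. One is to encode a bit by the vertical position of a rectangle, so that the volume of an object reveals nothing. The other is to replace the input boxes by sets whose total volume exceeds $V$ by only a polylogarithmic factor. Later papers, on dynamic algorithms~\cite{BBCW26} and on arithmetic complexity~\cite{Emm26}, quote the bounds of~\cite{BLNRW25}. We know of no other proof of them.

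Our tools are classical. Canonical intervals come from the segment tree, which Bentley~\cite{Ben77} introduced for the exact planar version of Klee's problem; see~\cite[Chapter~10]{BCKO08}. Weighting a sample by the inverse of the number of sets containing it is a standard form of the Karp--Luby estimator~\cite{KL85,KLM89}. The bound for biased coins is the textbook $\chi^2$ argument~\cite[Chapter~2]{Tsy09}; see also~\cite{CEG95}. Finally, counting the nonzero columns of a random Boolean matrix is a familiar source of hardness for distributed distinct-element counting~\cite{WZ14}.

\section{Technical overview}

\subsection{Upper bound for Klee's measure problem}

The Karp--Luby estimator needs $O(D/\eps^2)$ samples if no point lies in more than $D$ of the sets. For the input boxes, $D$ can be as large as $n$. So we build a balanced binary tree of intervals on each axis and cut every box into products of tree intervals. A point lies in only $O(\log^d n)$ such products. It can therefore be covered more often than that only if the same product occurs repeatedly, and repetitions are removed by sorting.

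\subsection{Lower bound for union volume estimation}

We draw each row of an $n\times\ell$ Boolean matrix as a horizontal ribbon that is lifted by one unit wherever the row has a $1$; see Figure~\ref{fig:ribbon}. A query depends on at most two entries, while the area of the union counts the non-constant columns. If the entries are tosses of a coin of bias $p\approx1/(2n)$, then changing $p$ by $\Theta(\eps/n)$ changes the area by a factor $1+\Theta(\eps)$. Noticing such a change in $p$ takes about $p/(\eps/n)^2=\Theta(n/\eps^2)$ tosses.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.55]
\fill[blue!12] (0,0) rectangle (6,2);
\fill[blue!12] (1,2) rectangle (3,3);
\fill[blue!12] (4,2) rectangle (5,3);
\filldraw[fill=blue!40,draw=black]
 (0,0)--(1,0)--(1,1)--(2,1)--(2,0)--(4,0)--(4,1)--(5,1)--(5,0)--(6,0)
 --(6,2)--(5,2)--(5,3)--(4,3)--(4,2)--(2,2)--(2,3)--(1,3)--(1,2)--(0,2)--cycle;
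\foreach \x/\b in {0.5/0,1.5/1,2.5/0,3.5/0,4.5/1,5.5/0}{\node at (\x,-0.6) {$\b$};}
\end{tikzpicture}
\caption{The dark polygon encodes the row $010010$. A second row $001000$ adds the three light cells, one for each non-constant column.}
\label{fig:ribbon}
\end{figure}

\section{Approximation algorithm for Klee's measure problem}

\subsection{Preliminaries}

We discard boxes of volume zero, and output $0$ if none remain. We make the others half-open, $O_i=[a_1,b_1)\times\dots\times[a_d,b_d)$. Neither step changes $V$. Let $U$ be the union of the boxes and let $h:=\lceil\log_2(2n)\rceil$.

On each of the $d$ axes, sort the at most $2n$ distinct coordinates, and pad them with larger numbers to a sequence $t_0<t_1<\dots<t_{2^h}$. Build a complete binary tree whose leaves are the intervals $[t_{j-1},t_j)$ in order, and in which each inner node is the union of its two children. The nodes are the \emph{canonical intervals} of the axis. Each of the $h+1$ levels of the tree consists of pairwise disjoint intervals.

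\begin{observation}\label{obs:tree}
Each interval $I=[t_a,t_b)$ is a union of $O(h)$ canonical intervals. Each real number lies in at most $h+1$ canonical intervals. Both lists can be found in time $O(h)$.
\end{observation}

\begin{proof}
Starting at the root, report a node if it is contained in $I$, ignore it if it is disjoint from $I$, and otherwise recurse on its children. In the last case the node has $t_a$ or $t_b$ in its interior. This happens at most twice per level and never at a leaf, which proves the first claim. The canonical intervals containing a given number, if any, form a path from the root to a leaf.
\end{proof}

\subsection{Cutting the boxes}

A \emph{canonical box} is a product of $d$ canonical intervals, one from each axis. We store it as a $d$-tuple of node numbers. Decomposing each side of $O_i$ by Observation~\ref{obs:tree} and taking all products writes $O_i$ as a union of $O(h^d)$ canonical boxes. Let $\cC$ be the \emph{set} of all canonical boxes obtained in this way from $O_1,\dots,O_n$. Its union is $U$. Define
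\[
c(x):=|\{C\in\cC : x\in C\}| \qquad\text{and}\qquad D:=(h+1)^d.
\]

\begin{lemma}\label{lem:depth}
We have $1\le c(x)\le D$ for all $x\in U$. We can compute $\cC$ in time $O(n\log^{d+1}n)$, and afterwards evaluate $c(x)$ for any $x$ in time $O(\log^{d+1}n)$.
\end{lemma}

\begin{proof}
List the $O(nh^d)$ tuples, sort them lexicographically, and delete duplicates. By Observation~\ref{obs:tree}, a point $x$ lies in at most $D$ canonical boxes altogether, and we can enumerate them. To evaluate $c(x)$, look up each of them in the sorted list by binary search.
\end{proof}

\subsection{Sampling from the pieces}

\begin{algorithm}[ht]
\caption{Estimating the volume of a union of boxes}\label{alg:main}
\begin{enumerate}
\item Compute $\cC$ and $W:=\sum_{C\in\cC}\Vol(C)$.
\item Repeat $s:=\lceil10D/\eps^2\rceil$ times, independently: pick $C\in\cC$ with probability $\Vol(C)/W$, pick $x\in C$ uniformly, and record $Y:=W/c(x)$.
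\item Output the average $\widetilde V$ of the recorded values.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We run Algorithm~\ref{alg:main}. Each box containing a point $x$ contributes $1/W$ to the density of the sample at $x$, so this density is $c(x)/W$. Moreover, $0\le Y\le W$ and $W=\int_U c(x)\,dx\le DV$. Hence
\[
\E[Y]=\int_U\frac{W}{c(x)}\cdot\frac{c(x)}{W}\,dx=V
\qquad\text{and}\qquad
\E[Y^2]\le W\,\E[Y]\le DV^2 .
\]
Chebyshev's inequality gives $\Pr(|\widetilde V-V|>\eps V)\le D/(s\eps^2)\le0.1$.

By Lemma~\ref{lem:depth}, step~1 takes time $O(n\log^{d+1}n)$, within which we also store the prefix sums of the volumes. In step~2, picking $C$ is one binary search in these sums, and evaluating $c(x)$ takes time $O(\log^{d+1}n)$. There are $s=O(\eps^{-2}\log^d n)$ repetitions.
\end{proof}

If we accept the point $x$ of step~2 with probability $1/c(x)$, then the accepted point is exactly uniform in $U$. The expected number of attempts is $W/V\le D$. So the same list also allows uniform sampling from the union.

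\subsection{Saving logarithmic factors}\label{sec:faster}

This optional improvement is the only place where we rely on an external result. Given $m$ objects, the algorithm of Karp, Luby and Madras~\cite{KLM89} (see~\cite{BF10} for the continuous setting) finds a $(1+\eps)$-approximation to their union volume with probability at least $0.9$. It makes $O(m/\eps^2)$ queries and spends $O(1+\log m)$ further time per query.

\begin{theorem}
The running time in Theorem~\ref{thm:upper} can be reduced to $O((n+\eps^{-2})\log^d n)$.
\end{theorem}

\begin{proof}
Cut the boxes along the first $d-1$ axes only. This yields $O(nh^{d-1})$ pieces $Q\times[a,b)$, where $Q$ is a canonical box in $\R^{d-1}$. Sort the pieces by $(Q,a)$, and in one scan merge overlapping pieces with the same $Q$. Then group the pieces by the tree levels of the $d-1$ sides of $Q$. All this takes time $O(n\log^d n)$ and produces $m\le(h+1)^{d-1}$ groups.

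Distinct boxes $Q$ with the same levels are disjoint, so each group consists of pairwise disjoint boxes. We treat its union as a single object. Prefix sums answer volume and sampling queries in time $O(\log n)$. For a containment query $x$, we descend the $d-1$ trees to find the only possible $Q$, and then search for $(Q,x_d)$ in the sorted group, again in time $O(\log n)$. Running~\cite{KLM89} on these $m$ objects takes time $O(\eps^{-2}\log^d n)$.
\end{proof}

\section{Lower bound for union volume estimation}

We begin with the standard bound for coins. A coin of \emph{bias} $p$ shows $1$ with probability $p$ and $0$ otherwise.

\begin{lemma}\label{lem:coin}
Let $p_0,\gamma\in(0,1)$ and $p_1\in[0,1]$. Suppose that a randomized test sees $r$ independent tosses of a coin of bias $p_0$ or $p_1$, and in both cases names the bias correctly with probability at least $1-\gamma$. Then
\[
r\cdot\frac{(p_0-p_1)^2}{p_0(1-p_0)}\ \ge\ \ln\frac{(1-\gamma)^2}{\gamma}.
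\]
\end{lemma}

\begin{proof}
For $w\in\{0,1\}^r$, let $P_b(w)$ be the probability of $w$ under bias $p_b$, and let $a(w)\in[0,1]$ be the probability that the test answers $p_1$ on seeing $w$. By Cauchy--Schwarz and independence,
\[
(1-\gamma)^2\le\Big(\sum_w P_1(w)a(w)\Big)^2
\le\sum_w P_0(w)a(w)^2\cdot\sum_w\frac{P_1(w)^2}{P_0(w)}
\le\gamma\Big(\frac{p_1^2}{p_0}+\frac{(1-p_1)^2}{1-p_0}\Big)^r .
\]
The last bracket equals $1+\frac{(p_0-p_1)^2}{p_0(1-p_0)}$. Take logarithms and use $\ln(1+y)\le y$.
\end{proof}

\subsubsection*{The construction}

A matrix $z\in\{0,1\}^{n\times\ell}$ defines the objects
\[
O_i:=\bigcup_{j=1}^{\ell}\ [j-1,j]\times[z_{ij},z_{ij}+2]\qquad(i\in[n]).
\]
Consecutive rectangles share a vertical segment of length at least $1$, so each $O_i$ is a simple axis-aligned polygon. Its area is $2\ell$.

\begin{observation}\label{obs:ribbon}
Every query can be answered by reading at most two entries of $z$. The union has area $V=2\ell+K\le3\ell$, where $K$ is the number of non-constant columns of $z$.
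\end{observation}

\begin{proof}
A volume query returns $2\ell$. To sample from $O_i$, pick $j\in[\ell]$ uniformly, read $z_{ij}$, and return a uniform point of the $j$-th rectangle. To test whether $(a,b)\in O_i$, read $z_{ij}$ for the at most two indices $j$ with $a\in[j-1,j]$. Finally, the union has height $3$ over $(j-1,j)$ if column $j$ contains both a $0$ and a $1$, and height $2$ otherwise.
\end{proof}

\subsubsection*{Bounding the number of queries}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps\le1/32$ and $\delta\le1/3$. Suppose that an algorithm $\Alg$ makes at most $q$ queries and outputs a $(1+\eps)$-approximation $\widetilde V$ with probability at least $1-\delta$. Set
\[
p_0:=\frac1{2n},\qquad p_1:=p_0-\frac{16\eps}{n}\ge0,\qquad
\ell:=\Big\lceil\frac{2}{\delta\eps^2}\Big\rceil ,
\]
and let the entries of $z$ be independent tosses of a coin of bias $p\in\{p_0,p_1\}$. Then $K$ is binomial with parameters $\ell$ and $f(p):=1-p^n-(1-p)^n$. For $0\le t\le p_0$ we have
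\[
f'(t)=n\big((1-t)^{n-1}-t^{n-1}\big)\ge n\big(1-(n-1)t-t\big)\ge n/2,
\]
so $f(p_0)-f(p_1)\ge8\eps$.

By Chebyshev's inequality, $\Pr(|K-f(p)\ell|\ge\eps\ell)\le1/(4\eps^2\ell)\le\delta/8$. Put $\gamma:=9\delta/8\le3/8$. With probability at least $1-\gamma$, therefore,
\[
\big|\widetilde V-(2+f(p))\ell\big|\ \le\ \eps V+|K-f(p)\ell|\ <\ 4\eps\ell .
\]
The two candidates for $(2+f(p))\ell$ are at least $8\eps\ell$ apart, so in this event the one nearer to $\widetilde V$ identifies $p$.

To obtain $\widetilde V$ we need only $2q$ tosses. Indeed, we can run $\Alg$ on a blank matrix and fill in each entry with a fresh toss when it is first read. This does not change the distribution of $\widetilde V$, and by Observation~\ref{obs:ribbon} at most $2q$ entries are read. Lemma~\ref{lem:coin} and the bound $p_0(1-p_0)\ge3/(8n)$ now give
\[
2q\cdot\frac{(16\eps/n)^2}{3/(8n)}\ \ge\ \ln\frac{(5/8)^2}{9\delta/8},
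\qquad\text{hence}\qquad
q\ \ge\ \frac{n}{1400\,\eps^2}\Big(\ln\frac{25}{24}+\ln\frac1{3\delta}\Big).
\]
This is $\Omega(n\log(1/\delta)/\eps^2)$, and $\delta=1/3$ gives $\Omega(n/\eps^2)$.

For $1/32<\eps\le1/2$ the claim is just the folklore bound $\Omega(n)$. Some query is always needed, so assume $n\ge4$. Compare $n$ copies of a unit square with the instance in which three random copies are moved to three new, disjoint places. The areas are $1$ and $4$, so no output is valid for both. The two runs of $\Alg$ agree until a moved copy is queried, which has probability at most $3q/n$. Hence $3q/n\ge2/3-1/3$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Ben77} J.~L. Bentley. Algorithms for Klee's rectangle problems. Unpublished notes, Carnegie Mellon University, 1977.

\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

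\bibitem{BBCW26} S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang. Dynamic and streaming algorithms for union volume estimation. In \emph{SoCG}, 2026. arXiv:2602.16306.

\bibitem{BF10} K.~Bringmann and T.~Friedrich. Approximating the volume of unions and intersections of high-dimensional geometric objects. \emph{Computational Geometry}, 43:601--610, 2010.

\bibitem{BLNRW25} K.~Bringmann, K.~G. Larsen, A.~Nusser, E.~Rotenberg, and Y.~Wang. Approximating Klee's measure problem and a lower bound for union volume estimation. In \emph{SoCG}, 2025. arXiv:2410.00996.

\bibitem{CEG95} R.~Canetti, G.~Even, and O.~Goldreich. Lower bounds for sampling algorithms for estimating the average. \emph{Information Processing Letters}, 53:17--25, 1995.

\bibitem{CR11} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. In \emph{STOC}, 2011.

\bibitem{Chan13} T.~M. Chan. Klee's measure problem made easy. In \emph{FOCS}, 2013.

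\bibitem{Emm26} M.~T.~M. Emmerich. On the arithmetic complexity of hypervolume indicator computation and Klee's measure problem: Lower bounds via reduction from the permanent. arXiv:2612.01636, 2026.

\bibitem{KL85} R.~M. Karp and M.~Luby. Monte-Carlo algorithms for the planar multiterminal network reliability problem. \emph{Journal of Complexity}, 1:45--64, 1985.

\bibitem{KLM89} R.~M. Karp, M.~Luby, and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{Journal of Algorithms}, 10:429--448, 1989.

\bibitem{Klee77} V.~Klee. Can the measure of $\bigcup_1^n[a_i,b_i]$ be computed in less than $O(n\log n)$ steps? \emph{American Mathematical Monthly}, 84:284--285, 1977.

\bibitem{Tsy09} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{WZ14} D.~P. Woodruff and Q.~Zhang. An optimal lower bound for distinct elements in the message passing model. In \emph{SODA}, 2014.

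\end{thebibliography}

\end{document}
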